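\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Minimum entropy of discrete log-concave laws]{Minimum Shannon and R\'enyi entropy of a discrete log-concave law with fixed variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, among log-concave random variables on $\Z$ with a given variance, the geometric distribution minimises the R\'enyi entropy of every order $\alpha\in[1,\infty]$, including the Shannon entropy. It is the only minimiser up to translation and reflection. The inequality was previously known for $\alpha=2$ and $\alpha=\infty$. The range of orders is best possible: for every $\alpha<1$ and every positive variance, the geometric distribution is not a minimiser. For $\alpha\le1/2$ we prove a different bound, with equality exactly for uniform distributions.
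\end{abstract}

\maketitle

\section{Introduction}

An integer-valued random variable $X$ with mass function $p$ is \emph{log-concave} if its support is an interval of integers and $p(k)^2\ge p(k-1)p(k+1)$ for all $k$. Its R\'enyi entropy of order $\alpha$ is
\[
H_\alpha(X)=\frac1{1-\alpha}\log\sum_k p(k)^\alpha .
\]
As usual, $H_0$ is the logarithm of the size of the support, $H_1=-\sum p\log p$ is the Shannon entropy, and $H_\infty(X)=-\log M(X)$ with $M(X)=\max_k p(k)$.

For $0\le x<1$ let $G_x$ be geometric: $\PP(G_x=k)=(1-x)x^k$ for $k\ge0$. Its variance is
\[
V(x)=\frac{x}{(1-x)^2}.
\]
Let $\Gamma_\alpha(s)$ be the entropy of the geometric law with variance $s\ge0$, so that $\Gamma_\alpha(V(x))=H_\alpha(G_x)$. If $s=m(1+m)$ with $m\ge 0$, then
\[
\Gamma_\alpha(s)=\frac{\log\big((1+m)^\alpha-m^\alpha\big)}{\alpha-1},\qquad
\Gamma_1(s)=(1+m)\log(1+m)-m\log m,
\]
and $\Gamma_\infty(s)=\log(1+m)$. For $\alpha\in[1,\infty]$ the function $\Gamma_\alpha$ is continuous and strictly increasing.

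\subsection*{Previous results}
Jakimiuk, Murawski, Nayar and S{\l}obodianiuk \cite{JMNS}, sharpening bounds from \cite{BMM} and \cite{A}, proved that every log-concave $X$ satisfies
\begin{equation}\label{eq:JMNS}
M(X)^2\Var(X)+M(X)\le1,\qquad\text{that is,}\qquad H_\infty(X)\ge\Gamma_\infty(\Var X).
\end{equation}
Gaxiola, Melbourne, Pigno and Pollard \cite{GMPP} gave a shorter proof, found the equality cases, and proved an analogue for the fourth central moment. Bounds on $M(X)$ for heavier-tailed classes were obtained in \cite{AAM}.

For finite orders, Bobkov, Marsiglietti and Melbourne \cite{BMM} proved
\begin{equation}\label{eq:BMM}
e^{2H_\alpha(X)}\ge1+4\Var(X),\qquad 1<\alpha\le2 .
\end{equation}
This extends to $\alpha\le1$ by monotonicity. At $\alpha=2$ it is the sharp bound $H_2(X)\ge\Gamma_2(\Var X)$. To our knowledge, $2$ and $\infty$ are the only orders $\alpha\geq 1$ for which the minimum at fixed variance was known.

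For log-concave densities on $\R$, Melbourne, Nayar and Roberto \cite{MNR} proved that the exponential law minimises the entropy of every order $\alpha\ge1$ at fixed variance. A multidimensional version for Shannon entropy was announced in \cite{O}. The symmetric case on $\R$ was settled in \cite{MNT,BN}. The proof in \cite{MNR} uses scaling and decreasing rearrangement. On $\Z$ there is no scaling, and rearrangement destroys log-concavity, as the sequence $(1,2,1)$ shows.

\subsection*{New results}

\begin{theorem}\label{thm:main}
Let $X$ be log-concave on $\Z$ and let $\alpha\in[1,\infty]$. Then
\[
H_\alpha(X)\ge\Gamma_\alpha(\Var X).
\]
Equality holds if and only if $X$ has the law of $n\pm G_x$ for some $n\in\Z$ and $x\in[0,1)$.
\end{theorem}

For example, if $\Var X=m(1+m)$ with $m\geq0$, then
\[
H_1(X)\ge(1+m)\log(1+m)-m\log m,\qquad \sum_kp(k)^3\le\frac1{1+3\Var X}.
\]
The first bound improves the constant $4$ in \eqref{eq:BMM} to the optimal constant $e^2$ for Shannon entropy (Corollary \ref{cor:e2}). We prove Theorem \ref{thm:main} for a strictly larger class: unimodal laws with increasing hazard rate on each side of a mode.

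No further order can be added to Theorem \ref{thm:main}, even for a single positive value of the variance.

\begin{theorem}\label{thm:threshold}
For every $\alpha\in[0,1)$ and every $s>0$ there is a log-concave $X$ on $\Z$ with $\Var X=s$ and $H_\alpha(X)<\Gamma_\alpha(s)$.
\end{theorem}

For small orders, uniform laws are extremal instead.

\begin{theorem}\label{thm:half}
Let $X$ be log-concave on $\Z$ and let $\alpha\in[0,1/2]$. Then $e^{2H_\alpha(X)}\ge1+12\Var(X)$, with equality if and only if $X$ is uniform on an interval of integers.
\end{theorem}

For $\alpha<1$ we do not identify the minimisers beyond the equality cases of Theorem \ref{thm:half}.

\subsection*{Method}
We prove Theorem \ref{thm:main} by induction on the size of the support. The inductive operation is to delete a largest atom and close the gap. We obtain two bounds, $H_\alpha(X)\ge\Gamma_\alpha(s_1)$ and $H_\alpha(X)\ge\Gamma_\alpha(s_2)$, where $s_1$ and $s_2$ do not depend on $\alpha$. The first is direct, and the second uses the induction hypothesis. An exact formula for the effect of the deletion on the variance then gives $\max(s_1,s_2)>\Var X$ unless $X$ is geometric. The idea of comparing the two sides of a mode with geometric tails appears in \cite{MT,GMPP}. The proofs of Theorems \ref{thm:main}--\ref{thm:half} use none of the results quoted above.

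\section{A class closed under deletion of the mode}\label{sec:class}

For a summable sequence $1=a_0\ge a_1\ge\dots\ge0$ put
\[
T_k=\sum_{j>k}a_j,\qquad \eta_k=T_k/a_k\qquad(\eta_k=0\text{ if }a_k=0).
\]
For all $k\ge0$,
\begin{equation}\label{eq:T}
T_k=a_k\eta_k=a_{k+1}(1+\eta_{k+1}).
\end{equation}
Call the sequence \emph{admissible} if $(\eta_k)$ is non-increasing. Equivalently, the hazard rate $1/(1+\eta_k)$ is non-decreasing. In that case \eqref{eq:T} gives $T_{k+1}\le\frac{\eta_0}{1+\eta_0}T_k$. So admissible sequences decay exponentially, and all series below converge absolutely.

We write $X\in\U$ if there is a mode $n$ of $X$ such that both sequences
\[
a_k=\frac{p(n+k)}{p(n)},\qquad b_k=\frac{p(n-k)}{p(n)}\qquad(k\ge0)
\]
are admissible. We always translate so that $n=0$.

Every log-concave $X$ lies in $\U$. Indeed, $\eta_k=\sum_{j\ge1}a_{k+j}/a_k$ on the support, and each summand is non-increasing in $k$. The law $(\frac12,\frac14,\frac14)$ lies in $\U$ but is not log-concave.

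If $X\in\U$ is not constant, let $X'$ have mass function proportional to
\[
(\dots,b_2,b_1,a_1,a_2,\dots),
\]
placed on consecutive integers.

\begin{lemma}\label{lem:closed}
Let $X\in\U$ be non-constant. Then $X'\in\U$. Also, $X$ conditioned on $|X|\le N$ lies in $\U$ for every integer $N\geq 0$.
\end{lemma}

\begin{proof}
By reflection assume $a_1\ge b_1$, and take the position of $a_1$ as the mode of $X'$. The two halves of $X'$ are $(1,a_2/a_1,a_3/a_1,\dots)$ and $(1,b_1/a_1,b_2/a_1,\dots)$, and both are non-increasing. The $\eta$-sequence of the first is a shift of that of $(a_k)$. The $\eta$-sequence of the second is that of $(b_k)$ with its initial term multiplied by $1/a_1\ge1$. So both halves are admissible.

Truncation at $N$ replaces $\eta_k$ by $\eta_k-T_N/a_k\ge0$ when $k\le N$ and $a_k>0$, and by $0$ otherwise. This sequence is again non-increasing.
\end{proof}

\section{Convexity properties of the geometric family}

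In this section and the next, $1<\alpha<\infty$ is fixed. Put
\[
\Pi(s)=e^{(1-\alpha)\Gamma_\alpha(s)},\qquad\text{so that}\qquad \Pi(V(x))=\frac{(1-x)^\alpha}{1-x^\alpha}.
\]
The function $\Pi$ is decreasing, and $H_\alpha(X)\ge\Gamma_\alpha(s)$ is equivalent to $\sum p(k)^\alpha\le\Pi(s)$. Define also the continuous function
\[
\omega(x)=\frac{1-x^{\alpha-1}}{1-x^\alpha}\quad(0\le x<1),\qquad \omega(1)=\frac{\alpha-1}{\alpha}.
\]

\begin{lemma}\label{lem:geom}\leavevmode
\begin{enumerate}
\item[(a)] On $[0,1]$, $\omega(x)$ is non-increasing and $x\omega(x)$ is non-decreasing.
\item[(b)] If $0<q<1$, $R=V(q)$ and $0\le s\le R$, then
\[
\Pi(s)-\Pi(R)\ge\frac\alpha4(1+q)\,\omega(q)\,\Pi(R)\log\frac{1+4R}{1+4s}.
\]
\item[(c)] For every $s>0$ there is $\kappa\in[0,\frac{\alpha-1}2]$ such that $\Pi(u)\le\Pi(s)(s/u)^\kappa$ for all $u>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=e^{-t}$ with $t>0$, and let $\beta(y)=y/(e^y-1)$. The function $\beta$ is positive and decreasing on $(0,\infty)$. It is convex, because $\beta(2z)=z\coth z-z$ has second derivative $2(z\coth z-1)/\sinh^2z\ge0$. For $c>0$ we have $t\frac{d}{dt}\log(1-x^c)=\beta(ct)$.

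(a) We have $t\frac d{dt}\log\omega(x)=\beta((\alpha-1)t)-\beta(\alpha t)\ge0$, so $\omega$ is non-increasing in $x$. Next,
\begin{equation}\label{eq:tanh}
\frac{2x\omega(x)}{1+x}=1-\frac{\tanh(t/2)}{\tanh(\alpha t/2)}.
\end{equation}
The last quotient has logarithmic derivative $1/\sinh t-\alpha/\sinh(\alpha t)\ge0$ in $t$. Hence \eqref{eq:tanh} is non-decreasing in $x$, and so is $x\omega(x)$.

(b) With $s=V(x)$ we have $1+4s=\big(\frac{1+x}{1-x}\big)^2$ and
\begin{equation}\label{eq:der}
\frac{d\log\Pi(s)}{dx}=-\frac{\alpha\omega(x)}{1-x},\qquad
\frac{d\log(1+4s)}{dx}=\frac4{1-x^2},\qquad
\frac{d\log s}{dx}=\frac{1+x}{x(1-x)}.
\end{equation}
Therefore
\[
-\frac{d\,\Pi(s)}{d\log(1+4s)}=\frac\alpha4(1+x)\omega(x)\Pi(s)
=\frac\alpha4\cdot\frac{(1-x)^{\alpha-1}(1-x^2)(1-x^{\alpha-1})}{(1-x^\alpha)^2}.
\]
Applying $t\frac d{dt}\log$ to the right side gives
\[
(\alpha-1)\beta(t)+\beta(2t)+\beta((\alpha-1)t)-2\beta(\alpha t)
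\ge2\beta\big(\tfrac{\alpha+1}2t\big)-2\beta(\alpha t)\ge0 .
\]
So that expression is non-increasing in $x$, and $\Pi$ is a convex function of $\log(1+4s)$. Statement (b) is the tangent line inequality at $R$.

(c) By \eqref{eq:der},
\[
-\frac{d\log\Pi(s)}{d\log s}=\frac{\alpha x\omega(x)}{1+x}.
\]
As shown in (a), this is non-decreasing in $x$. Its values lie in $[0,\frac{\alpha-1}2]$. So $\log\Pi$ is a concave function of $\log s$, and (c) is the tangent line inequality at $s$.
\end{proof}

\section{Estimates on one side of the mode}

\begin{lemma}\label{lem:side}
Let $(a_k)$ be admissible, and put
\[
a=\sum_{k\ge1}a_k,\qquad A_1=\sum_{k\ge1}ka_k,\qquad A_2=\sum_{k\ge1}k^2a_k,\qquad D_a=2A_1-a(1+a).
\]
\begin{enumerate}
\item[(a)] We have $A_1\le a(1+a)$ and $A_2\le(2a+1)A_1$. If $a>0$ and $A_1=a(1+a)$, then $a_k=(\frac a{1+a})^k$ for all $k$.
\item[(b)] $D_a\ge0$.
\item[(c)] If $0<q<1$ and $a\le q/(1-q)$, then
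\[
\sum_{k\ge1}(a_k-a_k^\alpha)\ge(1-q)\,\omega(q)\,D_a .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\eta_k\le\eta_0=a$,
\[
A_1=\sum_{k\ge0}T_k=\sum_{k\ge0}\eta_ka_k\le a(1+a),\qquad
\frac{A_2-A_1}2=\sum_{k\ge0}kT_k\le aA_1 .
\]
Equality in the first bound forces $\eta_k=a$ whenever $a_k>0$. If $a>0$, then \eqref{eq:T} gives inductively $a_{k+1}>0$ and $a_{k+1}=\frac a{1+a}a_k$.

(b) Let $e_k=\eta_k(1+\eta_{k+1})$. This sequence is non-negative and non-increasing. By \eqref{eq:T}, $T_k\eta_{k+1}=T_{k+1}(1+\eta_{k+1})$, and so
\[
(a_k-a_{k+1})e_k=T_k(1+\eta_{k+1}-\eta_k)=2T_k-T_k(1+\eta_k)+T_{k+1}(1+\eta_{k+1}).
\]
Summing over $k$ gives
\begin{equation}\label{eq:D}
D_a=\sum_{k\ge0}(a_k-a_{k+1})e_k\ge0 .
\end{equation}

(c) When $a_k>0$, put $x_k=a_{k+1}/a_k\in[0,1]$. We claim that
\begin{equation}\label{eq:omega}
\omega(x_k)\ge(1-q)\,\omega(q)\,(1+\eta_{k+1}).
\end{equation}
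If $x_k\le q$, this follows from Lemma \ref{lem:geom}(a) and $1+\eta_{k+1}\le1+a\le1/(1-q)$. If $x_k>q$, then Lemma \ref{lem:geom}(a) and \eqref{eq:T} give
\[
x_k\omega(x_k)\ge q\omega(q)\ge(1-q)\omega(q)\eta_k=(1-q)\omega(q)\,x_k(1+\eta_{k+1}).
\]
This proves \eqref{eq:omega}.

Now write $1-a_j^{\alpha-1}=\sum_{k<j}(a_k^{\alpha-1}-a_{k+1}^{\alpha-1})$ and change the order of summation:
\begin{align*}
\sum_{j\ge1}(a_j-a_j^\alpha)
&=\sum_{k\ge0}T_k(a_k^{\alpha-1}-a_{k+1}^{\alpha-1})
=\sum_{k:\,a_k>0}\eta_k\,\omega(x_k)\,(a_k^\alpha-a_{k+1}^\alpha)\\
&\ge(1-q)\,\omega(q)\sum_{k\ge0}(a_k^\alpha-a_{k+1}^\alpha)e_k .
\end{align*}
Finally, \eqref{eq:D} and summation by parts give
\[
\sum_{k\ge0}(a_k^\alpha-a_{k+1}^\alpha)e_k-D_a=\sum_{k\ge1}(a_k-a_k^\alpha)(e_{k-1}-e_k)\ge0. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $X\in\U$ be non-constant, with mode $0$ and halves $(a_k)$ and $(b_k)$. Define $a,A_1,A_2,D_a$ as in Lemma \ref{lem:side}, and define $b,B_1,B_2,D_b$ in the same way from $(b_k)$. Put
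\[
r=a+b>0,\qquad Z=1+r,\qquad \theta=\frac1Z=M(X),\qquad q=\frac rZ=1-\theta,\qquad R=rZ=V(q).
\]
Thus $R$ is the variance of the geometric law with the same largest atom as $X$. Let
\[
v=\Var X>0,\qquad v'=\Var X',\qquad w=v+r(v-v'),
\]
so that $v=\theta w+qv'$. Finally, define $\delta$ by
\[
A_1+B_1+ab=(1-\delta)R .
\]
Since $R=a(1+a)+b(1+b)+2ab$, this is equivalent to
\begin{equation}\label{eq:delta}
D_a+D_b=(1-2\delta)R .
\end{equation}
None of these quantities depends on $\alpha$.

\subsection{The variance}
Part (b) of the next lemma is \eqref{eq:JMNS} with the equality cases of \cite{GMPP}. We include a short proof because we need it on all of $\U$.

\begin{lemma}\label{lem:var}\leavevmode
\begin{enumerate}
\item[(a)] $0\le\delta\le\min(q,\frac12)$.
\item[(b)] $v\le R$, with equality only if $X$ has the law of $\pm G_q$.
\item[(c)] $w\le(1-\delta)^2R$.
\end{enumerate}
\end{lemma}

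\begin{proof}
(a) Lemma \ref{lem:side}(a) gives $A_1+B_1+ab\le R$, so $\delta\ge0$. Lemma \ref{lem:side}(b) and \eqref{eq:delta} give $\delta\le\frac12$. Also $A_1+B_1\ge r=(1-q)R$, so $\delta\le q$.

(b) Using $v\le\E(X-(a-b))^2$ and Lemma \ref{lem:side}(a),
\begin{align*}
Zv&\le A_2+B_2-2(a-b)(A_1-B_1)+Z(a-b)^2\\
&\le(2b+1)A_1+(2a+1)B_1+Z(a-b)^2\\
&\le(2b+1)a(1+a)+(2a+1)b(1+b)+Z(a-b)^2=Z(R-2ab).
\end{align*}
If $v=R$, then $ab=0$, say $b=0$, and $A_1=a(1+a)$. Lemma \ref{lem:side}(a) then gives $a_k=q^k$.

(c) We use the formula $\Var X=\sum_{i<j}(j-i)^2p(i)p(j)$. Passing from $X$ to $X'$ removes the pairs containing the mode. It also shortens by one the distance between atoms on opposite sides of the mode. Hence
\[
Z^2v-r^2v'=A_2+B_2+\sum_{i,j\ge1}(2i+2j-1)a_ib_j=A_2+B_2+2bA_1+2aB_1-ab .
\]
Substitute $A_2+B_2=Zv+(A_1-B_1)^2/Z$, use $Z^2v-Zv-r^2v'=rw$, and multiply by $Z$. This gives
\[
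Rw=(A_1-B_1)^2+Z(2bA_1+2aB_1-ab)=(A_1+B_1+ab)^2-D_aD_b .
\]
The last equality follows from the expansion
\[
D_aD_b=4A_1B_1-2b(1+b)A_1-2a(1+a)B_1+ab(Z+ab).
\]
Since $D_aD_b\ge0$, we get $Rw\le(1-\delta)^2R^2$.
\end{proof}

\subsection{Two lower bounds for the entropy}
Put $\tau=2q\delta/(1+q)$, and define $s_1$ and $s_2$ by
\[
1+4s_1=(1+4R)e^{-4\tau},\qquad s_2=\min\big\{R,\ R^\theta(v')^{q},\ v'/q^2\big\}.
\]
We have $0\le\tau\le q$ and $\log(1+4R)=2\log\frac{1+q}{1-q}\ge4q$. Hence $0\le s_1\le R$.

\begin{proposition}\label{prop:direct}
For $1<\alpha<\infty$ we have $H_\alpha(X)\ge\Gamma_\alpha(s_1)$.
\end{proposition}

\begin{proof}
Since $a,b\le r=q/(1-q)$, Lemma \ref{lem:side}(c) applies to both halves. By \eqref{eq:delta} and $(1-q)R=r$,
\[
\sum_kp(k)^\alpha=\theta^\alpha\Big(1+\sum_{k\ge1}a_k^\alpha+\sum_{k\ge1}b_k^\alpha\Big)
\le\theta^\alpha\big(1+r-(1-2\delta)r\omega(q)\big).
\]
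Now $1+r-r\omega(q)=1/(1-q^\alpha)$ and $\Pi(R)=\theta^\alpha/(1-q^\alpha)$. So the last bound reads
\[
\sum_kp(k)^\alpha\le\Pi(R)+2\delta r\omega(q)\theta^\alpha .
\]
On the other hand, Lemma \ref{lem:geom}(b) and $1-q^\alpha\le\alpha(1-q)$ give
\[
\Pi(s_1)-\Pi(R)\ge\alpha(1+q)\tau\,\omega(q)\Pi(R)
=2\delta\,\frac{\alpha q}{1-q^\alpha}\,\omega(q)\theta^\alpha\ge2\delta r\omega(q)\theta^\alpha .
\]
Thus $\sum p(k)^\alpha\le\Pi(s_1)$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $1<\alpha<\infty$. If $H_\alpha(X')\ge\Gamma_\alpha(v')$, then $H_\alpha(X)\ge\Gamma_\alpha(s_2)$.
\end{proposition}

\begin{proof}
The atoms of $X$ are $\theta$ together with $q$ times the atoms of $X'$. Therefore
\begin{equation}\label{eq:chain}
\sum_kp(k)^\alpha\le\theta^\alpha+q^\alpha\Pi(v')=(1-q^\alpha)\Pi(R)+q^\alpha\Pi(v').
\end{equation}
If $v'\ge R$, the right side is at most $\Pi(R)\le\Pi(s_2)$. If $v'=0$, then $s_2=0$ and there is nothing to prove.

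Suppose $0<v'<R$, so that $v'\le s_2$. Take $\kappa$ from Lemma \ref{lem:geom}(c) at $s=s_2$, and put $z=(s_2/v')^\kappa$. From $s_2\le v'/q^2$ we get $1\le z\le q^{1-\alpha}$. From $s_2\le R^\theta(v')^q$ we get $s_2/R\le(v'/s_2)^r$. Hence
\[
\Pi(v')\le z\,\Pi(s_2),\qquad \Pi(R)\le z^{-r}\,\Pi(s_2).
\]
By \eqref{eq:chain}, it remains to show that
\[
F(z):=(1-q^\alpha)z^{-r}+q^\alpha z\le1\qquad\text{for }1\le z\le q^{1-\alpha}.
\]
The function $F$ is convex and $F(1)=1$, so it suffices to check the right endpoint. With $y=q^{\alpha-1}\in(0,1)$ we have $F(1/y)=(1-qy)y^r+q$. As a function of $y\in(0,1]$ with $q$ and $r$ fixed, the last expression has derivative $ry^{r-1}(1-y)\ge0$ and equals $1$ at $y=1$. So it is at most $1$.
\end{proof}

\subsection{One of the two bounds suffices}

\begin{lemma}\label{lem:elem}
If $0<\delta\le\frac12$ and $\delta\le q\le1$, then
\[
\frac{(1+q)^3}{(1+q+2q\delta)^2}\le1-\frac\delta2+\frac{2q(1-\delta)^2}{q+4\delta}.
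\]
\end{lemma}

\begin{proof}
Fix $\delta$. The right side is concave in $q$. The left side is convex in $q$, with second derivative $24\delta^2(1+q)/(1+q+2q\delta)^4$. So it suffices to check the two endpoints.

At $q=1$, the right side minus the left side is
\[
\frac{6-\delta}{2(1+4\delta)}-\frac2{(1+\delta)^2}=\frac{(1-\delta)^2(2-\delta)}{2(1+4\delta)(1+\delta)^2}>0 .
\]
At $q=\delta$ it is
\[
\frac{14-13\delta+4\delta^2}{10}-\frac{(1+\delta)^3}{(1+\delta+2\delta^2)^2}
=\frac{(1-\delta)^2(4-7\delta-4\delta^3+16\delta^4)}{10(1+\delta+2\delta^2)^2}.
\]
This is positive because $7\delta+4\delta^3\le4$ for $\delta\le\frac12$.
\end{proof}

\begin{proposition}\label{prop:dich}
If $v<R$, then $v<\max(s_1,s_2)$.
\end{proposition}

\begin{proof}
Assume $s_1\le v<R$. We must show $v<s_2$. This is immediate from the definition of $s_2$ if $v'\ge v$, so assume $v'<v$. Since $s_1<R$, we have $\delta>0$.

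The inequality $e^{-2\tau}\ge\frac{1-\tau}{1+\tau}$, valid for $0\le\tau<1$, gives $1-e^{-4\tau}\le4\tau/(1+\tau)^2$. Since $(1+4R)/R=(1+q)^2/q$, it follows that
\[
1-\frac{s_1}R=\frac{1+4R}{4R}\,(1-e^{-4\tau})\le\frac{2\delta(1+q)^3}{(1+q+2q\delta)^2}.
\]
Lemma \ref{lem:elem} applies by Lemma \ref{lem:var}(a). Together with Lemma \ref{lem:var}(c), it yields
\[
v\ge s_1\ge R(1-\delta)^2\Big(1-\frac{4q\delta}{q+4\delta}\Big)\ge w\,\frac{q+4\theta\delta}{q+4\delta}.
\]
Rearranging gives $q(w-v)\le4\delta(v-\theta w)=4\delta qv'$. In other words,
\begin{equation}\label{eq:key}
0<r(v-v')\le4\delta v'\le2v' .
\end{equation}
In particular $v'>0$, and
\[
v\le(1+2/r)v'<(1+1/r)^2v'=v'/q^2 .
\]

It remains to show $v<R^\theta(v')^q$. Put $\rho=w/v=1+r(v-v')/v$. By \eqref{eq:key}, $1<\rho<3$. Since the logarithm is concave and $\log3>1$, we have $(\rho-1)/2\le\log\rho$. Using $\log y\le\frac12(y-1/y)$ for $y\ge1$, then \eqref{eq:key}, and finally Lemma \ref{lem:var}(c), we obtain
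\begin{align*}
r\log\frac v{v'}&\le\frac12\Big(\frac{r(v-v')}{v'}+\frac{r(v-v')}v\Big)\le2\delta+\frac{\rho-1}2\\
&<-2\log(1-\delta)+\log\rho\le\log\frac Rw+\log\frac wv=\log\frac Rv .
\end{align*}
Thus $v^{1+r}<R\,(v')^r$, which is the required inequality.
\end{proof}

\subsection{Conclusion}
We prove Theorem \ref{thm:main} for all $X\in\U$.

\emph{Finite support.} Fix $1<\alpha<\infty$ and use induction on the number of atoms. The claim is trivial for constant $X$. Otherwise $v<R$ by Lemma \ref{lem:var}(b), and $X'\in\U$ has one atom fewer than $X$. The induction hypothesis and Propositions \ref{prop:direct}, \ref{prop:step} and \ref{prop:dich} give
\[
H_\alpha(X)\ge\Gamma_\alpha(\max(s_1,s_2))>\Gamma_\alpha(v).
\]

\emph{Arbitrary support.} Condition on $|X|\le N$, apply Lemma \ref{lem:closed}, and let $N\to\infty$. The variances and the sums $\sum p(k)^\alpha$ converge. Hence $H_\alpha(X)\ge\Gamma_\alpha(\Var X)$ for all $X\in\U$ and $1<\alpha<\infty$.

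\emph{Endpoint orders and equality.} If $X$ has the law of $n\pm G_x$, equality holds for every order by definition. Let $X\in\U$ have any other law. Then $X$ is non-constant and $v<R$, so $s:=\max(s_1,s_2)>v$ by Proposition \ref{prop:dich}. The inequality is already proved for $X'$. Hence Propositions \ref{prop:direct} and \ref{prop:step} give $H_\alpha(X)\ge\Gamma_\alpha(s)$ for all $1<\alpha<\infty$. Since $s$ does not depend on $\alpha$, we may let $\alpha\downarrow1$ or $\alpha\uparrow\infty$. Therefore
\[
H_\alpha(X)\ge\Gamma_\alpha(s)>\Gamma_\alpha(v)\qquad\text{for all }\alpha\in[1,\infty].
\]
This proves Theorem \ref{thm:main}. \qed

\section{Orders below one}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Let $0<\alpha<1$. Let $X_{n,x}$ be $G_x$ conditioned on $G_x<n$; it is log-concave. The remainder and the quotient of $G_x$ on division by $n$ are independent, with the laws of $X_{n,x}$ and $G_{x^n}$ respectively. Hence
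\[
\Var X_{n,x}=V(x)-n^2V(x^n),\qquad H_\alpha(X_{n,x})=H_\alpha(G_x)-H_\alpha(G_{x^n}).
\]
Let $V(\xi)=s$, and fix $y$ with $\xi<y<\xi^\alpha$. For large $n$ we have $\Var X_{n,\xi}<s<\Var X_{n,y}$, so there is $x_n\in(\xi,y)$ with $\Var X_{n,x_n}=s$. Since $V'\ge1$,
\[
0<x_n-\xi\le V(x_n)-V(\xi)=n^2V(x_n^n)=O(n^2y^n).
\]
The map $x\mapsto H_\alpha(G_x)$ is smooth on $(0,1)$, so $H_\alpha(G_{x_n})=\Gamma_\alpha(s)+O(n^2y^n)$.

As $z\downarrow0$ we have $H_\alpha(G_z)\sim z^\alpha/(1-\alpha)$. Thus $H_\alpha(G_{x_n^n})\ge\xi^{\alpha n}$ for large $n$, and
\[
H_\alpha(X_{n,x_n})\le\Gamma_\alpha(s)+O(n^2y^n)-\xi^{\alpha n}.
\]
Since $y<\xi^\alpha$, this is less than $\Gamma_\alpha(s)$ for large $n$. The same examples work for $\alpha=0$, because they have finite support while $\Gamma_0(s)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Since $H_\alpha$ is non-increasing in $\alpha$, it suffices to prove the inequality for $\alpha=\frac12$. With $c_k=\sqrt{p(k)}$,
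\[
e^{2H_{1/2}(X)}=\Big(\sum_kc_k\Big)^4=\sum_{k_1,k_2,k_3,k_4}c_{k_1}c_{k_2}c_{k_3}c_{k_4}.
\]
Fix $i<j$ and put $n=j-i$. The number of quadruples with minimum $i$ and maximum $j$ is
\[
(n+1)^4-2n^4+(n-1)^4=12n^2+2 .
\]
This set of quadruples is invariant under the reflection $k\mapsto i+j-k$. Log-concavity gives $c_kc_{i+j-k}\ge c_ic_j$ for $i\le k\le j$. By the AM--GM inequality, the average of a term and its reflected term is therefore at least $(c_ic_j)^2=p(i)p(j)$. Hence
\[
e^{2H_{1/2}(X)}\ge\sum_ip(i)^2+\sum_{i<j}\big(12(j-i)^2+2\big)p(i)p(j)=1+12\Var X .
\]
For $j=i+1$, the terms exceed their lower bound by $4c_ic_{i+1}(c_i-c_{i+1})^2$ in total. So equality for any $\alpha\le\frac12$ forces $p$ to be constant on its support. Conversely, for the uniform law on $N$ consecutive integers both sides equal $N^2$, for every $\alpha$.
\end{proof}

\section{Consequences}

\begin{corollary}\label{cor:e2}
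Every log-concave $X$ on $\Z$ satisfies $e^{2H_1(X)}\ge1+e^2\Var X$. The constant $e^2$ is optimal.
\end{corollary}

\begin{proof}
For $s=m(1+m)$ we have $(m+t)(m+1-t)=s+t(1-t)$, and so
\[
\Gamma_1(s)=1+\int_0^1\log(m+t)\,dt=1+\frac12\int_0^1\log\big(s+t(1-t)\big)\,dt .
\]
The geometric mean is superadditive, and $\int_0^1\log(t(1-t))\,dt=-2$. Therefore $e^{2\Gamma_1(s)}\ge e^2(s+e^{-2})$, and Theorem \ref{thm:main} gives the inequality. The same formula shows that $e^{2\Gamma_1(s)}/s\to e^2$ as $s\to\infty$, which proves optimality.
\end{proof}

The next corollary strengthens the entropic Littlewood--Offord inequality of Marsiglietti and Melbourne \cite[Theorem 1.2]{MM}. Under the same hypotheses, they proved $e^{2H_\alpha(S)}\ge1+c\sigma^2$ with $c=1$ for all orders and $c=4$ for $1<\alpha\le2$.

\begin{corollary}
Let $X_1,\dots,X_n$ be independent, finitely supported and log-concave on $\Z$. Let $\lambda_1,\dots,\lambda_n$ be non-zero real numbers, and put $S=\sum\lambda_iX_i$ and $\sigma^2=\sum\Var X_i$. Then
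\[
H_\alpha(S)\ge\Gamma_\alpha(\sigma^2)\quad(1\le\alpha\le\infty),\qquad
e^{2H_\alpha(S)}\ge1+12\sigma^2\quad(0\le\alpha\le\tfrac12).
\]
In particular, $e^{2H_1(S)}\ge1+e^2\sigma^2$.
\end{corollary}

\begin{proof}
By \cite[Theorem 3.1]{MM}, there are signs $\varepsilon_i\in\{-1,1\}$ such that the mass function of $S$ is majorised by that of $S_0=\sum\varepsilon_iX_i$. R\'enyi entropies are Schur concave, so $H_\alpha(S)\ge H_\alpha(S_0)$. Convolution preserves log-concavity, so $S_0$ is log-concave, and its variance is $\sigma^2$. Apply Theorems \ref{thm:main} and \ref{thm:half} and Corollary \ref{cor:e2} to $S_0$.
\end{proof}

Finally, the discrete theorems imply their continuous versions. Write $h_\alpha$ for the differential R\'enyi entropy, and read $\frac{\log\alpha}{\alpha-1}$ as $1$ at $\alpha=1$.

\begin{corollary}
Let $Y$ have a log-concave density $f$ on $\R$. Then
\begin{align*}
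h_\alpha(Y)&\ge\tfrac12\log\Var Y+\frac{\log\alpha}{\alpha-1}&&(1\le\alpha<\infty),\\
h_\alpha(Y)&\ge\tfrac12\log(12\Var Y)&&(0<\alpha\le\tfrac12).
\end{align*}
\end{corollary}

\begin{proof}
For large $n$, let $X_n$ have mass function proportional to $f(k/n)$, $k\in\Z$. Then $X_n$ is log-concave. The density $f$ is bounded, decays exponentially and has at most two discontinuities. Convergence of Riemann sums therefore gives $\Var(X_n)/n^2\to\Var Y$ and $H_\alpha(X_n)-\log n\to h_\alpha(Y)$. Also, $\Gamma_\alpha(s)-\frac12\log s\to\frac{\log\alpha}{\alpha-1}$ as $s\to\infty$. Apply Theorems \ref{thm:main} and \ref{thm:half} to $X_n$ and let $n\to\infty$.
\end{proof}

The first of these inequalities is the theorem of \cite{MNR}, which is thus the large-variance limit of Theorem \ref{thm:main}. The second is attained by uniform laws. It was proved for symmetric densities in \cite{MNT}, and it settles the range $\alpha\le\frac12$ of the non-symmetric problem raised in \cite{BN}.

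\end{document}
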